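\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\restrict}{\mathord{\upharpoonright}}
\newcommand{\dn}{\mathord{\downarrow}}
\newcommand{\w}{\omega}
\newcommand{\PPP}{\mathcal{P}}
\DeclareMathOperator{\rk}{rk}

\newtheorem{thm}{Theorem}[section]
\newtheorem{Claim}[thm]{Claim}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{ques}[thm]{Question}

\begin{document}

\title[Borel suborders of the Turing degrees]{Which Borel partial orders\\
embed into the Turing degrees?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a directed Borel partial order has a Borel embedding into the
Turing degrees if and only if it is an increasing union of Borel partial
orders of finite flat dimension. Flat dimension is the variant of order
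dimension in which each chain is replaced by an antichain with a least element
added. The condition is sufficient for all Borel partial orders.

Without directedness, the existence of a Borel embedding turns out to be
$\mathbf{\Sigma}^1_2$-complete, already in height three. The proofs also give
a dichotomy for directed Borel sets of degrees, and show that every proper
analytic Turing ideal is uniformly generalized low.
\end{abstract}
\maketitle

\section{Introduction}

\noindent
Lower bounds for the order dimension of the Turing degrees come from embedding
theorems. Higuchi, Lempp, Raghavan and Stephan~\cite{HLRS} obtained theirs by
embedding a partial order of size~$\aleph_1$. Kumar and Raghavan~\cite{KR}
embedded one of height two and size continuum, and showed that no locally
countable partial order of that size has larger dimension than the degrees.
Behind both results is the problem of Sacks~\cite{Sacks} of determining the
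suborders of the degrees. Sacks conjectured that local countability and size at
most continuum are the only restrictions. Srinivasan~\cite{Sri} has recently
shown that this is independent of ZFC. That leaves the definable form of the
problem, which was studied by Higuchi and Lutz~\cite{HL} and by Lutz and
Siskind~\cite{LS}:

\begin{ques}\label{q:main}
Which Borel partial orders have a Borel embedding into the Turing degrees?
\end{ques}

\noindent
Higuchi and Lutz proved that every locally countable one of height two does, and
that some locally countable one of height three does not. We give an exact
answer for directed orders, in terms of a notion of dimension that makes no
reference to computability. For arbitrary orders, we determine the complexity
of the question.

\begin{defn}
A \emph{Borel partial order} is a pair $\PPP=(X,\le)$, where $X$ is a standard
Borel space and $\le$ is a partial ordering of~$X$ that is Borel in~$X^2$. We
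write $\dn p=\{q: q\le p\}$. The order is \emph{locally countable} if each
$\dn p$ is countable, and \emph{directed} if any two elements have an upper
bound. A \emph{Borel embedding into the Turing degrees} is a Borel map
$f:X\to2^\w$ such that $p\le q\iff f(p)\le_T f(q)$.
\end{defn}

\noindent
The order dimension of $\PPP$ is the least number of chains into whose product
it embeds. We use a different building block.

\begin{defn}
The \emph{flat order} is $2^\w\cup\{\bot\}$, where $\bot$ is least and distinct
reals are incomparable. A Borel partial order has \emph{finite flat dimension}
if it has a Borel embedding into a finite power of the flat order. It is
\emph{hyperflat} if its ordering is the union of an increasing sequence
${\le_0}\subseteq{\le_1}\subseteq\cdots$ of Borel partial orderings of the same
space, each of finite flat dimension.
\end{defn}

\noindent
Since the flat order has dimension~$2$, finite flat dimension implies finite
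order dimension. Lemma~\ref{lem:flat} restates it as a coloring property. Our
main result is the following.

\begin{thm}\label{thm:main}
A directed Borel partial order has a Borel embedding into the Turing degrees if
and only if it is hyperflat. Every hyperflat Borel partial order, directed or
not, has such an embedding.
\end{thm}

\noindent
The second sentence contains the Borel height two theorem of~\cite{HL}, and
applies to many orders of infinite height. The necessity of the condition comes
from a dichotomy. A \emph{transversal} of a set $R\subseteq 2^\w$ is a subset
with exactly one member in each degree that meets~$R$.

\begin{thm}\label{thm:dich}
Let $R\subseteq2^\w$ be Borel and directed under~$\le_T$. Then exactly one of
the following holds:
\begin{enumerate}
\item the degrees of members of $R$ include a cone;
\item $R$ has a Borel transversal on which $\le_T$ is hyperflat.
\end{enumerate}
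\end{thm}

\noindent
The main step is a coding theorem. It implies that for each proper analytic
Turing ideal~$I$ there is a single real~$h$ with $x'\le_T x\oplus h$ for all
$x\in I$. The same coding shows that the general case of
Question~\ref{q:main} is as complicated as its form allows.

\begin{thm}\label{thm:complete}
The set of codes for locally countable Borel partial orders of height at most
three that have a Borel embedding into the Turing degrees is
$\mathbf{\Sigma}^1_2$-complete.
\end{thm}

\noindent
In particular, the embeddable orders cannot be described by a countable list of
forbidden Borel suborders, since such a description would be
$\mathbf{\Pi}^1_2$. All these results are theorems of ZFC about Borel maps. We
do not characterize the orders that embed by arbitrary maps.

The sufficiency of hyperflatness is proved in Section~\ref{sec:embed}, the
coding theorem in Section~\ref{sec:code}, and the dichotomy in
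Section~\ref{sec:directed}. Section~\ref{sec:complex} treats orders that are
not directed, and Section~\ref{sec:examples} contains examples. We use the
basic facts about Borel sets from~\cite{Kechris}, in particular the
Lusin--Novikov theorem, without comment.

\section{Embedding hyperflat orders}\label{sec:embed}

\noindent
This section proves the second sentence of Theorem~\ref{thm:main}. We write
$\dn_s p=\{q:q\le_s p\}$, and begin by translating flat dimension into
colorings.

\begin{lem}\label{lem:flat}
A Borel partial order $(X,\le)$ has finite flat dimension if and only if there
is a Borel map from $X$ to a finite set that is injective on every $\dn p$.
\end{lem}

\begin{proof}
We may take $X\subseteq2^\w$. Given such a map $c:X\to k$, send $p$ to the
$k$-tuple whose $i$th entry is the element of $\dn p$ of color~$i$, or $\bot$ if
there is none. This map is Borel and preserves order. It reflects order because
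$p$ occurs in its own tuple.

Conversely, given an embedding into a power of the flat order, color each point
by the set of coordinates at which its image is not~$\bot$. Two points of
$\dn p$ with the same color have the same image.
\end{proof}

\noindent
The next lemma asks for less than hyperflatness, and we will need the extra
room in Section~\ref{sec:complex}. Its proof is a finite extension argument in
the tradition of Kleene, Post and Spector, carried out for all points at once.
For a different positive result, covering all locally countable orders of size
at most~$\mathfrak d$, see~\cite{Sri}.

\begin{lem}\label{lem:embed}
Let $(X,\le)$ be a Borel partial order such that $\le$ is the union of an
increasing sequence of Borel partial orderings $\le_s$ of~$X$. Let
$c_s:X\to C_s$ be Borel maps to finite sets. Suppose that for all $p,z\in X$
there are infinitely many~$s$ such that $c_s$ is injective on
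$\dn_s p\cup\{z\}$. Then $(X,\le)$ has a Borel embedding into the Turing
degrees.
\end{lem}

\begin{proof}
The hypothesis implies that every $\dn_s p$ is finite. Replacing $c_s$ by
$(c_0,\dots,c_s)$, we may assume that $c_s(p)$ determines $c_r(p)$ for $r<s$.
We may also assume $C_s\subseteq\w$. It suffices to construct an embedding $f$
with values in $\w^\w$, since a function has the same degree as its graph.

Identify $\w$ computably with the set of finitely supported functions from
$\{*\}\cup\w^2$ to~$\w$. Thus a number $v$ has \emph{entries} $v[*]$ and
$v[r,\gamma]$. Say that $p$ is \emph{linked to $q$ at $(r,\gamma)$} if $c_r$ is
injective on $\dn_r p$, $q<_r p$, and $c_r(q)=\gamma$. Given $p$ and
$(r,\gamma)$, there is at most one such~$q$. If $q<p$, then $p$ is linked to $q$
at some $(r,\gamma)$.

We will choose numbers $0=L_0<L_1<\cdots$, and numbers $G(n,\gamma)$ for
$L_s\le n<L_{s+1}$ and $\gamma\in C_s$. They determine $f$ by the following
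rule.
\begin{quote}
For $L_s\le n<L_{s+1}$, start with $G(n,c_s(p))$. Whenever $r\le s$ and $p$ is
linked to $q$ at $(r,\gamma)$, replace the entry at $(r,\gamma)$ by $f(q)(n)$.
The result is $f(p)(n)$.
\end{quote}
This is a recursion on the finite order $(\dn_s p,\le_s)$, and the resulting
map is Borel. If $p$ is linked to $q$ at $(r,\gamma)$, then
\begin{equation}\label{eq:link}
f(q)(n)=f(p)(n)[r,\gamma]\qquad\text{for all }n\ge L_r.
\end{equation}
Hence $q\le p$ implies $f(q)\le_T f(p)$, however $G$ is chosen.

Call $(p,z)$ \emph{ready at $s$} if $z\not\le p$ and $c_s$ is injective on
$\dn_s p\cup\{z\}$. Two ready pairs $(p,z)$ and $(p^*,z^*)$ have the same
\emph{type} if $c_s(z)=c_s(z^*)$ and there is a bijection
$\pi:\dn_s p\to\dn_s p^*$ preserving $c_s$ and each $\le_r$ with $r\le s$.
There are finitely many types. Such a $\pi$ sends $p$ to $p^*$ and preserves
the links with $r\le s$. So by induction, $f(q)(n)=f(\pi q)(n)$ for all
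$q\in\dn_s p$ and $n<L_{s+1}$.

At stage $s$, choose one ready pair of each type. For each chosen pair $(p,z)$
and each $e\le s$, in turn, perform the following step.

Suppose $G(n,\cdot)$ has been defined exactly for $n<\ell$, so that all
$f(q)\restrict\ell$ are known. Call a family $\langle v_q:q\in\dn_s p\rangle$
of strings of a common length $\ell'>\ell$ \emph{admissible} if each $v_q$
extends $f(q)\restrict\ell$, and
\[
v_{q'}(n)=v_q(n)[r,\gamma]
\]
whenever $\ell\le n<\ell'$, $r\le s$, and $q$ is linked to $q'$ at
$(r,\gamma)$.

Case~1: $\Phi_e^{v_p}(\ell)$ converges for some admissible family. Fix one, and
put $G(n,c_s(q))=v_q(n)$ for $q\in\dn_s p$ and $\ell\le n<\ell'$. Choose
$G(\ell,c_s(z))$ so that its entry at $*$ differs from that of
$\Phi_e^{v_p}(\ell)$. Readiness ensures that these assignments do not conflict.
Give the value $0$ to all remaining $G(n,\gamma)$ with $\ell\le n<\ell'$.

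Case~2: Otherwise. Put $G(\ell,\gamma)=0$ for all $\gamma\in C_s$.

After all these steps, add one more row of zeros to $G$, and let $L_{s+1}$ be
the length reached.

Now suppose $z\not\le p$, and fix~$e$. Choose $s\ge e$ at which $(p,z)$ is
ready. To compare $\Phi_e^{f(p)}$ with $f(z)$, consider the step of stage~$s$
for $e$ and the type of $(p,z)$, and transfer its data to $\dn_s p$ along the
bijection between the two pairs.

In Case~1, induction on $\le_s$ shows that $f(q)$ extends $v_q$ for each
$q\in\dn_s p$, because admissibility says that the replacements change nothing.
The entry at $*$ is never replaced, so $\Phi_e^{f(p)}(\ell)\ne f(z)(\ell)$.

In Case~2, the strings $f(q)\restrict\ell'$ form an admissible family for every
$\ell'>\ell$, by~\eqref{eq:link}. So $\Phi_e^{f(p)}(\ell)$ diverges. In both
cases $\Phi_e^{f(p)}\neq f(z)$, and therefore $f(z)\not\le_T f(p)$.
\end{proof}

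\begin{thm}\label{thm:suff}
Every hyperflat Borel partial order has a Borel embedding into the Turing
degrees.
\end{thm}

\begin{proof}
Assume $X\subseteq2^\w$. Let the orderings $\le_s$ witness hyperflatness, and
let $d_s$ be the coloring that Lemma~\ref{lem:flat} provides for~$\le_s$. Put
\[
c_s(x)=(d_0(x),\dots,d_{s+1}(x),x\restrict s).
\]
Then $c_s$ is injective on every $\dn_{s+1}p$. We check the hypothesis of
Lemma~\ref{lem:embed}. If $z\le p$, then $z\in\dn_s p$ for all large $s$, and we
are done.

Suppose that $z\not\le p$, and that for all large $s$ there is $q_s\in\dn_s p$
with $c_s(q_s)=c_s(z)$. As $c_{s+1}$ determines $c_s$, we get
$c_s(q_{s+1})=c_s(z)=c_s(q_s)$. Both points lie in $\dn_{s+1}p$, so
$q_{s+1}=q_s$. Their common value agrees with $z$ up to every length. Hence
$z\le p$, a contradiction.
\end{proof}

\noindent
Definability was used only to make $f$ Borel. The same proof embeds every
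partial order of size at most continuum that is an increasing union of
suborders of finite powers of the flat order.

\section{Coding with six reals}\label{sec:code}

\noindent
For $x\in2^\w$, let $t^x(e)\in\w\cup\{\infty\}$ be the number of steps after
which $\Phi_e^x(0)$ halts. The \emph{settling function} of $x$ is
\[
m^x(n)=\max\bigl(\{0\}\cup\{t^x(e):e\le n\text{ and }t^x(e)<\infty\}\bigr).
\]
Write $g\le^*h$ if $g(n)\le h(n)$ for all but finitely many~$n$. A set of
functions is \emph{bounded} if it has an upper bound under~$\le^*$. If
$m^x\le^*h$, then $x'\le_T x\oplus h$.

\begin{thm}\label{thm:code}
Let $R\subseteq2^\w$ be analytic. Then either $\{m^x:x\in R\}$ is bounded, or
every real is computable from the join of six members of~$R$.
\end{thm}

\noindent
The idea of letting several unbounded reals take turns outgrowing one another
is due to Veli\v{c}kovi\'c and Woodin~\cite{VW}, who coded with members of a
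superperfect set. Related codings are the basis theorems for perfect sets of
Groszek and Slaman~\cite{GS} and of Lutz and Siskind~\cite{LS}; the latter is
the source of the counterexample in~\cite{HL}. Here the unbounded quantities
are halting times. The decoder knows neither which program to run nor which
programs halt, and we show that two large enough numbers can stand in for this
knowledge.

We need the coding with a parameter. Say that $\sigma\in2^{<\w}$ \emph{forces}
a set $A\subseteq2^\w$ if $A$ is comeager among the extensions of~$\sigma$. A
real \emph{meets} a set of strings if it has an initial segment in that set.
The following is standard.

\begin{lem}\label{lem:generic}
Let $Y$ be a standard Borel space and let $A\subseteq Y\times2^\w$ be Borel.
Then the relation ``$\sigma$ forces $A_y$'' is Borel. Moreover, there are dense
sets $D_i(y)\subseteq2^{<\w}$ for $i\in\w$, Borel in~$y$, with the following
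property. If $z$ meets every $D_i(y)$, then $z\in A_y$ if and only if an
initial segment of $z$ forces~$A_y$.
\end{lem}

\begin{proof}
The first assertion is \cite[Theorem~16.1]{Kechris}. The second is clear for
the product of a Borel set and a cylinder. To pass to the complement of~$A$,
add the dense set of strings that force either $A_y$ or its complement. To pass
to a union $\bigcup_n A^n$, add the dense set of strings that force either some
$A^n_y$ or the complement of the union.
\end{proof}

\begin{defn}
A Borel map $g:2^\w\to2^\w$ is \emph{wild} if $\{m^{g(z)}:z\in A\}$ is
unbounded for every nonmeager $A\subseteq2^\w$.
\end{defn}

\begin{lem}\label{lem:six}
Let $(y,z)\mapsto g_y(z)$ be a Borel map from $Y\times2^\w$ to $2^\w$ such that
every $g_y$ is wild, and let $w\in2^\w$. Then there are Borel maps
$z_0,\dots,z_5:Y\to2^\w$ such that $w\le_T\bigoplus_{i<6}g_y(z_i(y))$ for
all~$y$.
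\end{lem}

\begin{proof}
Fix $y$ and write $g=g_y$. Apply Lemma~\ref{lem:generic} to each of the
countably many statements ``$t^{g(z)}(e)=v$'', where $v\le\infty$. List all the
resulting dense sets as $D_0,D_1,\dots$, and call $z$ \emph{generic} if it meets
them all.

Let $\nu^x(B,T)$ be the least finite value $t^x(e)>T$ with $e\le B$, if there is
one. This is a partial $x$-computable function. Say that $\tau$ \emph{fixes}
$\nu(B,T)=v$ if $\tau$ forces values for $t^{g(z)}(0),\dots,t^{g(z)}(B)$, and
these values give $\nu^{g(z)}(B,T)=v$.

\begin{Claim}\label{cl:late}
For each $\sigma$ there is a number $B(\sigma)$, and for each $B\ge B(\sigma)$
there is a number $T(\sigma,B)$, with the following property. For all
$T\ge T(\sigma,B)$ and all $M$, some extension of $\sigma$ fixes $\nu(B,T)$ at
a value greater than~$M$.
\end{Claim}

\begin{proof}
The generic extensions $z$ of $\sigma$ form a nonmeager set. Since $g$ is wild,
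there is $e_0$ such that $t^{g(z)}(e_0)$ takes arbitrarily large finite values
on this set. Let $B(\sigma)=e_0$, and let $B\ge e_0$.

Choose generic $u_j\supseteq\sigma$ with $j<t^{g(u_j)}(e_0)<\infty$. By passing
to a subsequence, arrange that for each $e\le B$, either $t^{g(u_j)}(e)$ is a
finite constant, or $j<t^{g(u_j)}(e)\le\infty$ for all~$j$. Let $T(\sigma,B)$
bound the constants. Given $T\ge T(\sigma,B)$ and~$M$, take $j>T,M$. Then
$\nu^{g(u_j)}(B,T)$ is defined, because of~$e_0$, and it exceeds~$j$. A long
initial segment of $u_j$ fixes it.
\end{proof}

\noindent
From now on, let $B(\sigma)$ and $T(\sigma,B)$ be the least numbers satisfying
the claim. We build six strings $\sigma_{r,b}$, for $r<3$ and $b<2$, all
initially empty, together with numbers $n_0<n_1<\cdots$. Read the subscript $r$
modulo~$3$. For the current strings, put
\[
B_r=\max_{b<2}B(\sigma_{r,b}),\qquad T_r(B)=\max_{b<2}T(\sigma_{r,b},B).
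\]
Before step $k$ we will have
\begin{equation}\label{eq:inv}
n_k\ge B_k,\qquad n_{k+1}\ge T_k(n_k),\qquad n_{k+1}\ge B_{k+1}.
\end{equation}
Choose $n_0<n_1$ so that this holds for $k=0$.

At step $k$, let $M=\max\{n_{k+1},\,T_{k+1}(n_{k+1}),\,B_{k+2}\}$. By the claim
and~\eqref{eq:inv}, we can extend $\sigma_{k,1-w(k)}$ to fix $\nu(n_k,n_{k+1})$
at a value $v>M$. We can then extend $\sigma_{k,w(k)}$ to fix
$\nu(n_k,n_{k+1})$ at a value greater than~$v$. Let $n_{k+2}$ be this second
value. Extend both strings further, so that they have length at least $k$ and
have initial segments in $D_0,\dots,D_k$. The other four strings are unchanged,
so \eqref{eq:inv} holds for $k+1$.

The six limits $z_{r,b}$ are generic, so all fixed values are correct. Their
images under $g$ compute $w$, as follows. Given $n_k$ and $n_{k+1}$, compute
$\nu^{g(z_{k,b})}(n_k,n_{k+1})$ for $b=0,1$. The larger value is $n_{k+2}$, and
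the $b$ at which it occurs is $w(k)$.

Every choice in the construction can be taken to be the least number or string
satisfying a condition that is Borel in~$y$. So the six reals are Borel
functions of~$y$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:code}]
For $x\in2^\w$, define $\hat x\in\w^\w$ by $\hat x(2e)=x(e)$, and by
$\hat x(2e+1)=t^x(e)+1$ if this is finite and $\hat x(2e+1)=0$ otherwise. For
any set of reals $x$, the functions $m^x$ are bounded if and only if the
functions $\hat x$ are.

Suppose that the analytic set $\{\hat x:x\in R\}$ is unbounded. By a theorem of
Kechris \cite[\S21.F]{Kechris}, it contains a nonempty closed set $S$ that is
superperfect. Every compact subset of $S$ is nowhere dense in~$S$. So bounded
subsets of $S$ are meager in~$S$, and $S$ is homeomorphic to~$\w^\w$, hence to
a comeager $G_\delta$ subset of~$2^\w$. Compose the inverse of this
homeomorphism with $\hat x\mapsto x$, and extend by a constant. The result is a
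wild map $g:2^\w\to R$. Now apply Lemma~\ref{lem:six}.
\end{proof}

\begin{cor}
If $I\subseteq 2^\w$ is a proper analytic Turing ideal, then there is $h$ such
that $x'\le_T x\oplus h$ for every $x\in I$. \qed
\end{cor}

\section{Directed Borel sets of degrees}\label{sec:directed}

\noindent
We now prove Theorem~\ref{thm:dich}. For the next three lemmas, let
$R\subseteq2^\w$ be Borel, directed under~$\le_T$, and not cofinal in the
degrees. Then finite joins of members of $R$ are not cofinal either. By
Theorem~\ref{thm:code}, there is $h$ with $m^x\le^*h$ for all $x\in R$.

For $x\in R$, write $\dn x=\{q\in R:q\le_T x\}$, and let
\[
A_s(x)=\{x\}\cup\{\Phi_e^x: e\le s,\ \Phi_e^x\text{ is total and belongs to }R\}.
\]
Let $A_s^*(x)$ be the set of endpoints $x_r$ of sequences $x=x_0,x_1,\dots,x_r$
with $r\le s+1$ and $x_{i+1}\in A_s(x_i)$ for all $i<r$.

\begin{lem}\label{lem:sep}
There is $k:\w\to\w$ such that for each $x\in R$ and all sufficiently
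large~$s$, the map $q\mapsto q\restrict k(s)$ is injective on $A_s^*(x)$.
\end{lem}

\begin{proof}
There are finitely many compositions of at most $s+1$ functionals with indices
at most~$s$. For each pair of them, take a program that compares their outputs
bit by bit and halts at the first disagreement. Let $b(s)\ge s$ bound the
indices of these programs. If two members of $A_s^*(x)$ first differ at~$i$,
then one of the programs halts with oracle $x$ after more than $i$ steps. So
$i<m^x(b(s))$, and $k=h\circ b$ is as required.
\end{proof}

\noindent
To obtain partial orderings from the finite sets $A_s(x)$, we have to rule out
infinite descending chains of bounded index. The next lemma provides the means.

\begin{lem}\label{lem:rank}
There are a Borel map $\ell:R\to\w$ and a map $\rho:R\to\w_1$ such that
$\rho(q)<\rho(x)$ whenever $q\in\dn x$, $q\ne x$ and $\ell(q)=\ell(x)$.
\end{lem}

\begin{proof}
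Give $R$ a Polish topology that refines the one inherited from $2^\w$ and has
the same Borel sets. Let $\langle U_n:n\in\w\rangle$ be a basis.

\begin{Claim}
Each $\dn x$ is scattered.
\end{Claim}

\begin{proof}
Suppose $Q\subseteq\dn x$ is nonempty and has no isolated points. Its closure
$C$ in $R$ is a perfect Polish space. For each $j$, the set
\[
O_j=\{z\in C:\exists s\ge j\ \exists q\in A_s(x)\ \
q\restrict k(s)=z\restrict k(s)\}
\]
is open in $C$ and contains~$Q$. By the Baire category theorem there is
$z\in\bigcap_jO_j$ outside the countable set~$\dn x$. Choose $u\in R$ above
both $x$ and~$z$. For all large $s$ we have
$A_s(x)\cup\{z\}\subseteq A_s^*(u)$. This contradicts Lemma~\ref{lem:sep}
for~$u$.
\end{proof}

\noindent
Let $\rk_x(q)$ be the Cantor--Bendixson rank of $q$ in~$\dn x$, and put
$\rho(x)=\rk_x(x)$. Let $\ell(x)$ be the least $n$ such that $x\in U_n$ and
every other point of $U_n\cap\dn x$ has rank less than $\rho(x)$ in~$\dn x$.
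Suppose $q\in\dn x$, $q\neq x$ and $\ell(q)=\ell(x)$. Then $q\in U_{\ell(x)}$
and $\dn q\subseteq\dn x$, so
\[
\rho(q)=\rk_q(q)\le\rk_x(q)<\rho(x).
\]

It remains to see that $\ell$ is Borel. The preorder $\sqsubseteq_x$ that
compares ranks in $\dn x$ is a linear preorder $\sqsubseteq$ with this property:
for every $q$, the isolated points of $\{q':q\sqsubseteq q'\}$ are exactly the
points equivalent to~$q$. It is the only one. Indeed, if $p$ is isolated in
$\dn x$ and $q\sqsubseteq p$, then the property makes $p$ equivalent to~$q$. So
$\sqsubseteq$ has a least class, and this class consists of the isolated points
of~$\dn x$. Remove it and continue by transfinite induction.

Using a Borel enumeration of $\dn x$, code preorders on $\dn x$ by subsets
of~$\w^2$. The property above is a Borel condition on $x$ and the code. So
$x\mapsto{\sqsubseteq_x}$ has a Borel graph and is therefore Borel. Hence so
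is~$\ell$.
\end{proof}

\begin{lem}\label{lem:hyper}
The set $R$ has a Borel transversal on which $\le_T$ is hyperflat.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:rank}, $\ell$ is injective on the members of $R$ in any one
degree. Selecting the member with least value gives a Borel transversal. This
transversal is again directed and not cofinal. So we may replace $R$ by it, and
assume that $\le_T$ is a partial ordering of~$R$.

Write $x\to_j q$ if $\ell(x)<j$ and $q\in A_j(x)\setminus\{x\}$. There is no
infinite $\to_j$-path: infinitely many of its points would have the same value
of~$\ell$, and $\rho$ would decrease along them. By K\"onig's lemma, the set
$F_j(x)$ of points reachable from $x$ by $\to_j$-paths is finite. We have
$F_0(x)=\{x\}$, the sets $F_j(x)$ increase to $\dn x$, and $q\in F_j(x)$
implies $F_j(q)\subseteq F_j(x)$.

The sets $F_j(x)$ may grow too quickly for Lemma~\ref{lem:sep}, so we slow them
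down. Let $j(x,s)$ be the largest $j\le s$ such that $F_j(q)\subseteq A_s(q)$
for every $q\in F_j(x)$. This is defined, is nondecreasing in $s$, and tends to
infinity with~$s$. Put
\[
H_s(x)=F_{j(x,s)}(x)\subseteq A_s(x).
\]
If $q\in H_s(x)$, then $j(q,s)\ge j(x,s)$. If equality holds, then
$H_s(q)\subseteq H_s(x)$.

Let $K_s(x)$ be the set of endpoints of finite sequences $x=x_0,\dots,x_r$ with
$x_{i+1}\in H_s(x_i)$ for all $i<r$. In a shortest sequence with a given
endpoint,
\[
j(x_0,s)<j(x_1,s)<\dots<j(x_{r-1},s)\le s,
\]
since an equality would allow us to omit a term. So $r\le s+1$, and therefore
$K_s(x)\subseteq A_s^*(x)$. The sets $K_s(x)$ increase to $\dn x$, and
$q\in K_s(x)$ implies $K_s(q)\subseteq K_s(x)$.

Finally, let $N(x)$ be the least number such that the conclusion of
Lemma~\ref{lem:sep} holds for $x$ at every $s\ge N(x)$. Define
\[
q\le_s x\iff q=x\ \text{ or }\ \bigl(q\in K_s(x)\text{ and }N(x)\le s\bigr).
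\]
These are Borel partial orderings, and they increase to~$\le_T$. The coloring
$q\mapsto q\restrict k(s)$ is injective on every $\dn_s x$. By
Lemma~\ref{lem:flat}, each $\le_s$ has finite flat dimension.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dich}]
If $R$ is not cofinal, then (2) holds by Lemma~\ref{lem:hyper}. If $R$ is
cofinal, then its closure under $\equiv_T$ is a cofinal, Turing invariant Borel
set. Such a set contains a cone by Martin's theorem~\cite{Martin68,Martin75},
so (1) holds.

Suppose that $R$ has a Borel transversal and meets every degree above~$a$. Send
$y\in2^\w$ to the member of the transversal in the degree of $a\oplus y$. This
Borel map is invariant under finite changes of~$y$, so it is constant almost
everywhere. It is also countable-to-one, a contradiction. So (1) and (2)
exclude each other.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
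Sufficiency is Theorem~\ref{thm:suff}. Let $f$ be a Borel embedding of a
directed order. Since $f$ is injective, its range $R$ is Borel and $f$ is a
Borel isomorphism onto~$R$. The set $R$ is directed and is its own unique
transversal. By the last paragraph of the preceding proof, (1) fails. So
$(R,\le_T)$ is hyperflat, and hence so is the given order.
\end{proof}

\noindent
For arbitrary Borel orders, this determines when the embedding can be kept
inside a proper ideal.

\begin{cor}
A Borel partial order has a Borel embedding into a proper ideal of the Turing
degrees if and only if it has a Borel embedding into a directed hyperflat order.
\end{cor}

\begin{proof}
Given an embedding $f$ into a proper ideal, the reals
$0^k1^\frown(f(p_1)\oplus\dots\oplus f(p_k))$ form a directed Borel set that is
not cofinal. Compose $f$ with the selection of representatives in the
transversal given by Lemma~\ref{lem:hyper}. Conversely, a directed hyperflat
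order has a Borel embedding into the degrees. Its range is directed and, as we
have just seen, not cofinal. So it generates a proper ideal.
\end{proof}

\section{Orders that are not directed}\label{sec:complex}

\noindent
We prove Theorem~\ref{thm:complete} by a reduction from Borel uniformization.
For a tree $T$ on $\w\times\w$ and $y\in\w^\w$, let $T_y$ be the section of $T$
at~$y$, which is a tree on~$\w$.

\begin{thm}[Adams, Kechris~{\cite[\S5]{AK}}]\label{thm:AK}
The set of trees $T$ on $\w\times\w$ for which there is a Borel map
$\beta:\w^\w\to\w^\w$ with $\beta(y)\in[T_y]$ for all $y$ is
$\mathbf{\Sigma}^1_2$-complete.
\end{thm}

\noindent
The device of turning a branch of a tree into a witness that a set of functions
is not dominating comes from Todor\v{c}evi\'c and Vidny\'anszky~\cite{TV}.

Let $Z=(2^\w)^\w$. For $\bar p=(p_0,\dots,p_{11})\in Z^{12}$, let
$d_{\bar p}(n)$ be the least $s$ such that, for every $i\le n$, distinct reals
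among $p_0(i),\dots,p_{11}(i)$ have distinct restrictions to~$s$. Call $\bar p$
\emph{$y$-small} if there is no $b\in[T_y]$ with $b\le^*d_{\bar p}$.
Equivalently, for every $M$ the finitely branching tree
\begin{equation}\label{eq:tree}
\{\tau\in T_y:\tau(i)\le\max(M,d_{\bar p}(i))\text{ for all }i<|\tau|\}
\end{equation}
is finite. This is a Borel condition on $(T,y,\bar p)$.

\begin{defn}
The order $\PPP_T$ has an element $o$ that is comparable to no other element,
and, for each $y\in\w^\w$, the following elements:
\begin{enumerate}
\item minimal elements $(y,n,x)$, for $n\in\w$ and $x\in2^\w$;
\item elements $(y,p)$, for $p\in Z$, whose strict predecessors are the points
$(y,n,p(n))$;
\item elements $(y,\bar p)$, for $y$-small $\bar p\in Z^{12}$, whose strict
predecessors are the points $(y,p_i)$ and their predecessors.
\end{enumerate}
\end{defn}

\noindent
This is a locally countable partial order of height at most three, and it is
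Borel uniformly in~$T$.

\begin{lem}\label{lem:yes}
If there is a Borel map $\beta$ with $\beta(y)\in[T_y]$ for all~$y$, then
$\PPP_T$ has a Borel embedding into the Turing degrees.
\end{lem}

\begin{proof}
Put $b_y(n)=n+\max_{i\le n}\beta(y)(i)$, a strictly increasing function of~$n$.
Obtain $\le_s$ from $\le$ by deleting each strict relation whose lower element
is a point $(y,n,x)$ with $b_y(n)>s$. These are Borel partial orderings that
increase to~$\le$.

Fix a Borel injection $\iota$ of $\PPP_T$ into~$2^\w$. Let
$e_s(y,n,x)=(n,x\restrict s)$ if $n\le s$, and let $e_s$ take one default value
on all other elements. Put $c_s(q)=(\iota(q)\restrict s,e_s(q))$. We check the
hypothesis of Lemma~\ref{lem:embed} for a pair $u,z$. If $u$ is minimal, then
$\iota$ alone suffices. So let $u$ be $(y,p)$ or $(y,\bar p)$.

The set $\dn_s u$ consists of at most $13$ elements that are not minimal, and
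of minimal elements $(y,n,x)$ with $b_y(n)\le s$, at most $12$ for each~$n$.
The map $e_s$ separates the two kinds, and separates minimal elements with
different~$n$. Hence, for all large $s$, the point $z$ has the same value
of~$e_s$ as only members of a fixed finite subset of~$\dn u$. So for all large
$s$, the only possible failure of injectivity on $\dn_s u\cup\{z\}$ is between
two points $(y,n,p_i(n))\ne(y,n,p_j(n))$ of $\dn_s u$, where $u=(y,\bar p)$.

Since $\bar p$ is $y$-small, there are infinitely many $n^*$ with
$d_{\bar p}(n^*)<\beta(y)(n^*)$. For such $n^*$, take $s=b_y(n^*)$. Only
coordinates $n\le n^*$ occur in $\dn_s u$, and $s\ge d_{\bar p}(n^*)$. So $e_s$
separates these points too.
\end{proof}

\begin{lem}\label{lem:no}
If $\PPP_T$ has a Borel embedding into the Turing degrees, then there is a Borel
map $\beta$ with $\beta(y)\in[T_y]$ for all~$y$.
\end{lem}

\begin{proof}
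Let $f$ be the embedding. Identify $Z^2$ homeomorphically with $2^\w$, and put
$g_y(p,p')=f(y,p)\oplus f(y,p')$.

\begin{Claim}\label{cl:wild}
Each $g_y$ is wild.
\end{Claim}

\begin{proof}
Suppose not. Then there is $h$ such that $m^{g_y(p,p')}\le h$ holds everywhere
for a nonmeager set of pairs, and hence for comeager many pairs in some basic
open set $U\times U'$. Choose a coordinate $n$ on which neither $U$ nor $U'$
puts any condition. Let $\varphi(x)=f(y,n,x)$.

For every $p$, the real $f(y,p)$ computes $\varphi(p(n))$. So there are an
index $e$ and a nonempty basic open $U_1\subseteq U$ such that
\[
\Phi_e^{f(y,p)}=\varphi(p(n))\quad\text{for comeager many }p\in U_1.
\]
Let $V$ be the projection of $U_1$ to coordinate~$n$. In the same way, find
$e'$ and $U_1'\subseteq\{p'\in U':p'(n)\in V\}$. Let $V'\subseteq V$ be the
projection of~$U_1'$.

Let $e^*$ be an index for the program that, with oracle $a\oplus a'$, compares
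$\Phi_e^a$ and $\Phi_{e'}^{a'}$ bit by bit and halts at the first disagreement.
Choose a nonempty open $W\subseteq V'$ such that $\varphi(x)\restrict h(e^*)$ is
constant for comeager many $x\in W$.

The pairs $(p,p')\in U_1\times U_1'$ with $p(n),p'(n)\in W$ form a nonempty open
set. For comeager many of them, $\varphi(p(n))$ and $\varphi(p'(n))$ are
distinct, as $\varphi$ is injective, and agree below $h(e^*)$. For these pairs
$h(e^*)<t^{g_y(p,p')}(e^*)<\infty$. This contradicts the choice of~$h$.
\end{proof}

\noindent
Apply Lemma~\ref{lem:six} with $w=f(o)$. The six pairs it provides form a tuple
$\bar p\in Z^{12}$, Borel in~$y$, with $f(o)\le_T\bigoplus_{i<12}f(y,p_i)$. If
$\bar p$ were $y$-small, then $f(y,\bar p)$ would compute $f(o)$, although
$o\not\le(y,\bar p)$. So the tree \eqref{eq:tree} is infinite for some
least~$M$. Let $\beta(y)$ be its leftmost branch. This is a Borel function
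of~$y$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:complete}]
Being a code for a locally countable Borel partial order of height at most
three is a $\mathbf{\Pi}^1_1$ condition. So is being a code for a Borel
embedding of it. Hence the set in question is $\mathbf{\Sigma}^1_2$. A code for
$\PPP_T$ can be obtained continuously from~$T$. Completeness now follows from
Theorem~\ref{thm:AK} and Lemmas~\ref{lem:yes} and~\ref{lem:no}.
\end{proof}

\noindent
The orders $\PPP_T$ are far from directed, and our negative results apply only
to Borel maps. Two questions remain:

\begin{ques}
\begin{enumerate}
\item Is hyperflatness of a directed Borel partial order a $\mathbf{\Pi}^1_1$
property of its code?
\item For which directed Borel partial orders does ZFC prove that there is an
embedding into the Turing degrees, Borel or not?
\end{enumerate}
\end{ques}

\section{Some examples}\label{sec:examples}

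\noindent
The first three examples are hyperflat by Lemma~\ref{lem:flat}, and so have
Borel embeddings into the Turing degrees. In the first two we take
$X\subseteq2^\w$ and use the coloring $q\mapsto q\restrict s$. The last two
examples show the limits of Theorem~\ref{thm:main}.

\begin{example}
Let $(X,\le)$ be locally countable and of height two. Enumerate $\dn p$ by Borel
functions $a_0(p)=p,a_1(p),\dots$. Let $\dn_s p=\{a_0(p),\dots,a_i(p)\}$ for
the largest $i\le s$ such that restriction to $s$ is injective on this set.
Transitivity is automatic, since strict predecessors are minimal. This recovers
the Borel embedding theorem of~\cite{HL}.
\end{example}

\begin{example}
If every $\dn p$ is finite, put $q\le_s p$ when either $q=p$, or $q\le p$ and
restriction to $s$ is injective on~$\dn p$.

Similarly, suppose that $\le$ is contained in a hyperfinite equivalence relation
$\bigcup_jE_j$, where the $E_j$ are increasing Borel equivalence relations with
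finite classes. Put $q\le_s p$ when either $q=p$, or $q\le p$ and for some
$j\le s$ both lie in one $E_j$-class on which restriction to $s$ is injective.
The resulting class of examples includes orders with chains of every countable
order type.
\end{example}

\begin{example}
Let $X$ be the set of subtrees of $2^{<\w}$ that have finitely many splitting
nodes and finitely many terminal nodes, ordered by inclusion. This is a lattice
of size continuum in which every infinite tree has infinitely many
predecessors. Call a tree \emph{settled at $s$} if all its splitting and
terminal nodes have length less than~$s$. Put $S\le_s S'$ when either $S=S'$, or
$S\subseteq S'$ and both are settled at~$s$. Each $S\le_s S'$ is determined by
$S'$ and $S\cap2^{\le s}$, so $S\mapsto S\cap2^{\le s}$ is a suitable coloring.
\end{example}

\begin{example}
Let $\mathcal H$ be the order of height two on $(\w\times2^\w)\cup Z$ in which
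$p\in Z$ lies above the points $(n,p(n))$. It has a Borel embedding into the
degrees. However, by the proof of Claim~\ref{cl:wild} and by
Lemma~\ref{lem:six}, every real is computable from twelve values of any such
embedding. So no directed Borel partial order containing $\mathcal H$ as a Borel
suborder has a Borel embedding into the degrees. The obstruction of~\cite{HL}
uses an element whose predecessors are dense in a perfect set. In $\mathcal H$,
by contrast, the predecessors of each element form a closed discrete set.
\end{example}

\begin{example}
Directedness cannot be dropped from the first sentence of
Theorem~\ref{thm:main}. Choose $T$ so that the only branch of each $T_y$ is
$n\mapsto n+1$. By Lemma~\ref{lem:yes}, $\PPP_T$ has a Borel embedding into the
degrees. Suppose it were hyperflat, with orderings $\le_s$ and colorings~$c_s$,
and fix~$y$.

Comeager many $\bar p$ satisfy $d_{\bar p}(n)\le n$ for infinitely many~$n$,
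and so are $y$-small. Hence there are $s_0$ and a basic open set of tuples in
which $(y,p_0),(y,p_1)\le_{s_0}(y,\bar p)$ holds for comeager many~$\bar p$.
Take a coordinate $n$ on which this open set puts no condition.

As in Claim~\ref{cl:wild}, shrink the first two factors to find $s\ge s_0$ such
that, comeagerly, $(y,n,p_i(n))\le_s(y,p_i)$ for $i=0,1$, with the second
projection to coordinate $n$ contained in the first. Then confine $p_0(n)$ and
$p_1(n)$ to an open set on which $x\mapsto c_s(y,n,x)$ is comeagerly constant.
For comeager many of the remaining tuples, $\dn_s(y,\bar p)$ contains two
distinct points of the same color. So $\PPP_T$ is not hyperflat.
\end{example}

\end{document}
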